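\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\hK}{\widehat K}
\newcommand{\hL}{\widehat L}
\newcommand{\hM}{\widehat M}
\newcommand{\hP}{\widehat P}
\newcommand{\hX}{\widehat X}
\newcommand{\hLa}{\widehat\Lambda}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
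\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}

\begin{document}

\begin{abstract}
We prove that the Hamiltonian group of a compact symplectic manifold
contains only finitely many maximal multiplicity free subgroups, up to
conjugation by symplectomorphisms. This extends the Borisov--McDuff
finiteness theorem for toric structures to all compact connected Lie
groups. The symplectic class may be irrational, and the actions need not
preserve a K\"ahler structure. More precisely, a multiplicity free manifold
and its partition into orbits are determined, up to finitely many choices,
by its second cohomology group with the symplectic class and the Lefschetz
form, and by bounds for two characteristic numbers. The same data leave
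only finitely many smooth projective spherical varieties, over all
reductive groups.
\end{abstract}

\title[Finiteness of multiplicity free actions]
{Finiteness of multiplicity free actions on a symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

A compact symplectic manifold $(M,\omega)$ may carry several inequivalent
toric actions; this already happens for $S^2\times S^2$. Karshon, Kessler
and Pinsonnault \cite{KKP} showed that their number is finite when
$\dim M=4$. Borisov and McDuff \cite[Theorem 1.2]{McD} proved this in all
dimensions. In fact, they showed that only finitely many toric manifolds
have a given integral cohomology ring with given classes $[\omega]$, $c_1$
and $c_2$.

For a non-abelian compact connected group, the counterparts of toric actions
are the \emph{multiplicity free} ones: the Hamiltonian actions all of whose
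reduced spaces are points. Examples are the coadjoint orbits and, more
generally, the smooth projective spherical varieties. Knop \cite{Kn-II},
building on work of Losev \cite{Lo}, classified these actions by their
momentum polytopes and weight lattices. This classification does not say how
many of them live on a given symplectic manifold. We settle the finiteness
problem for all compact connected groups (Corollary \ref{conjugacy}):

\medskip

\noindent
\emph{For any compact connected symplectic manifold $(M,\omega)$, there are
finitely many multiplicity free subgroups $K_1,\dots,K_r$ of
$\Ham(M,\omega)$ such that every multiplicity free subgroup is conjugate,
under a symplectomorphism, to a subgroup of some $K_i$ which contains
$[K_i,K_i]$ and has the same orbits as $K_i$.}

\medskip

In particular, the maximal multiplicity free subgroups form finitely many
conjugacy classes, and so do the semisimple ones. One has to allow the
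center to be enlarged, since $\bC\bP^4$ carries infinitely many
non-conjugate multiplicity free actions (Example 4.3(1)).

The result has a numerical form, Theorem \ref{main}. If $\dim M=2n$, it is
enough to fix the lattice $H^2(M;\bZ)$, the class $[\omega]$ and the
quadratic form $z\mapsto z^2\omega^{n-2}$, and to bound $c_1\omega^{n-1}$
from above and $p_1\omega^{n-2}$ from below. Under the same hypotheses there
are only finitely many smooth projective spherical varieties
(Theorem \ref{varieties}).

Our last step is Borisov's argument from \cite{McD}. In the toric case, the
classes $x_j$ of the invariant divisors satisfy $\sum x_j=c_1$ and
$\sum x_j^2=p_1$, and the Hodge index theorem confines them to a finite set.
Three difficulties arise for non-abelian groups. First, a multiplicity free
manifold need not have an invariant K\"ahler structure, as Woodward showed
\cite{Wo}, so it comes with no global divisors and no Hodge theory. Second,
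both identities fail, even for projective spaces. Third, the momentum
polytope is not bounded in terms of $(M,\omega)$, because of the center.

To deal with the first point, we pass to the universal torus bundle over
$M$. Its local models turn out to be factorial, and their divisors glue to a
canonical system of integral coordinates on the momentum polytope
(Theorem \ref{coordinates}). This is a symplectic analog of the total
coordinate ring of a spherical variety, see \cite{Br-III}, and it provides
classes $x_j\in H^2(M;\bZ)$. We derive the index theorem that we need from
Bol's description of equality in Minkowski's quadratic inequality.

For the second point, we write the Riemann--Roch polynomial of $M$ as a
weighted sum over the lattice points of an orthant, and apply the
Euler--Maclaurin formula, in the spirit of \cite{PK}. All the terms that are
absent in the toric case have the same sign. This gives the key inequality
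$$
\sum_j\|x_j\|^2\le 3\,\frac{(c_1\omega^{n-1})^2}{\omega^n}-p_1\omega^{n-2}
$$
for the Hodge norm (Corollary \ref{key}). The third point is handled by a
bound for the spherical roots of the local models, which uses their
smoothness (Lemma \ref{rootbound}).

Finiteness results for another class of Hamiltonian actions, the positive
monotone GKM$_3$ spaces, appear in \cite{KSZ}. As in \cite{McD}, our
numerical statement involves characteristic classes, and we do not address
whether they can be dispensed with.

\section{Multiplicity free manifolds}

\subsection{Preliminaries}

In this section, we set up notation and state the results on Hamiltonian
actions that will be used. Manifolds are connected. The character group of a
group $H$ is denoted by $\cX(H)$, and written additively. We write $\omega$
for a symplectic form and for its class, and we identify a cohomology class
of top degree with its integral.

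Let $K$ be a compact connected Lie group. After passing to a finite cover,
we always assume that $K=K_s\times Z$, where $K_s$ is semisimple and simply
connected and $Z$ is a torus. We choose a maximal torus $T=T_s\times Z$ and
a Weyl chamber $\mathfrak t^*_+\subseteq\cX(T)_\bR$. Let $\rho$ be the
half-sum of the positive roots.

Let $M$ be a Hamiltonian $K$-manifold with momentum map $\mu$. Let
$\psi:M\to\mathfrak t^*_+$ send $p$ to the dominant conjugate of $\mu(p)$.
The centralizer $L$ of $\psi(M)$ contains a principal isotropy group $K_*$
as a normal subgroup: the kernel of the action of $L$ on the principal
cross-section. The quotient $L/K_*$ is a torus, and
$$
\Lambda(M):=\cX(L/K_*)\subseteq\cX(T)
$$
is the \emph{weight lattice} of $M$. Its rank is the dimension of $\psi(M)$.
One calls $M$ \emph{multiplicity free} if $\dim M/K=\dim\psi(M)$, that is,
\begin{equation}\label{mf}
\dim M/K=\rk K-\rk K_* .
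\end{equation}
This condition does not involve the symplectic form. If $M$ is compact, then
$\psi(M)$ is a convex polytope, the \emph{momentum polytope}, and (\ref{mf})
means that the fibers of $\psi$ are the $K$-orbits. For all this, see
\cite[Section 2]{Kn-II}. A compact multiplicity free manifold is simply
connected, since it has the same fundamental group as its reduced spaces
\cite{Li}.

A normal variety $X$ with an action of a connected complex reductive group
$G$ is \emph{spherical} if a Borel subgroup $B$ has an open orbit. The
weights of the $B$-eigenvectors in $\bC(X)$ form a lattice $\Lambda(X)$. If
$X$ is affine, those of the $B$-eigenvectors in $\bC[X]$ form the
\emph{weight monoid}, which generates $\Lambda(X)$. We denote by $C(X)$ the
convex cone spanned by this monoid.

The following local description is due to Brion \cite{Br-I} and Sjamaar
\cite{Sj}; see \cite[Section 2]{Kn-II}.

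\begin{theorem}\label{local}
Let $M$ be multiplicity free. Assume that $\psi:M\to\psi(M)$ is proper and
that its fibers are orbits. Let $p\in M$ with $a=\mu(p)$ dominant, and let
$L_a$ and $H$ be the stabilizers of $a$ and $p$. Let $W$ be the symplectic
slice at $p$, regarded as a unitary $H$-module. Then
$$
X_a:=L_a^\bC\times_{H^\bC}W
$$
is a smooth affine spherical $L_a^\bC$-variety, $\Lambda(X_a)=\Lambda(M)$,
and $\psi(M)$ coincides with $a+C(X_a)$ near $a$.
\end{theorem}

We call $X_a$ the \emph{local model} at $a$. The next statement is Knop's
classification \cite[Theorems 10.2 and 11.2]{Kn-II}; for the reduction to
vertices, see also \cite{Kn-III}.

\begin{theorem}\label{knop}
The assignment $M\mapsto(\psi(M),\Lambda(M))$ is a bijection from the
isomorphism classes of compact multiplicity free $K$-manifolds to the pairs
$(P,\Lambda)$, consisting of a polytope in $\mathfrak t^*_+$ and a subgroup
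of $\cX(T)$, with the following property. For each vertex $a$ of $P$, there
is a smooth affine spherical $L_a^\bC$-variety $X$ such that
$\Lambda(X)=\Lambda$ and $P$ coincides with $a+C(X)$ near $a$.
\end{theorem}

We also need the theorem of Meinrenken and Sjamaar that quantization
commutes with reduction \cite[Section 2.4]{MS}, in the case where the
reduced spaces are points. Let $V(\lambda)$ be the simple $K$-module with
highest weight $\lambda$.

\begin{theorem}\label{QR}
Let $M$ be a compact multiplicity free manifold with an equivariant
prequantum line bundle $\cL$. The equivariant Riemann--Roch number of $\cL$
is the sum of the $V(\lambda)$ over those $\lambda\in\psi(M)\cap\cX(T)$ for
which the stabilizer of a point $p\in\mu^{-1}(\lambda)$ acts on $\cL_p$ by
the restriction of the character $\lambda$ of $L_\lambda$.
\end{theorem}

\subsection{Spherical roots}

Let $X$ be a spherical $G$-variety. It has finitely many $B$-stable prime
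divisors $D$, and those which are not $G$-stable are called \emph{colors}.
The order of vanishing along $D$ defines a linear form
$\kappa_D:\Lambda(X)\to\bZ$. A simple root $\alpha$ \emph{moves} $D$ if $D$
is not stable under the corresponding minimal parabolic subgroup; thus every
color is moved by some simple root. The \emph{spherical roots} of $X$ are
the primitive elements of $\Lambda(X)$ which are outer normals to the facets
of the cone of invariant valuations.

The following facts are standard. See \cite[Sections 1 and 2]{Lu} or
\cite[Section 30]{Ti} for (i)--(iii), and \cite{Kn-I} or
\cite[Section 21]{Ti} for (iv).

\begin{proposition}\label{luna}
(i) The spherical roots lie in a finite subset of the rational span of the
roots of $G$, which depends only on the root system. If $\sigma$ is a
spherical root and $D$ is $G$-stable, then $\kappa_D(\sigma)\le0$.

\smallskip\noindent
(ii) A simple root $\alpha$ moves at most two colors. The restriction of
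$\alpha^\vee$ to $\Lambda(X)$ is $0$ if $\alpha$ moves no color, $\kappa_D$
or $2\kappa_D$ if it moves a single color $D$, and $\kappa_D+\kappa_{D'}$ if
it moves two colors $D,D'$.

\smallskip\noindent
(iii) In the last case, $\alpha$ is a spherical root,
$\kappa_D(\alpha)=\kappa_{D'}(\alpha)=1$, and $\kappa_{D''}(\alpha)\le0$ for
every other $B$-stable prime divisor $D''$. Moreover, $\kappa_D$ and
$\kappa_{D'}$ are at most $1$ on all spherical roots.

\smallskip\noindent
(iv) Let $R$ be the smallest direct summand of $\Lambda(X)$ which contains
the spherical roots. The identity component of the equivariant automorphism
group of $X$ is the torus $\Hom(\Lambda(X)/R,\bC^*)$. It acts on a
$B$-eigenfunction of weight $v$ by the character $v+R$.
\end{proposition}

In general, the numbers $\kappa_D(\sigma)$ are unbounded for $G$-stable $D$.
This does not happen for the varieties that we will meet.

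\begin{lemma}\label{rootbound}
Let $X=G\times_HW$ be spherical and factorial, where $H$ is a reductive
subgroup of $G$ and $W$ is an $H$-module. Then $|\kappa_D(\sigma)|$ is
bounded in terms of $\dim W$ and the root system of $G$, for all $B$-stable
prime divisors $D$ and all spherical roots $\sigma$.
\end{lemma}

\begin{proof}
For colors, Proposition \ref{luna} (i)--(iii) gives a bound $c$ which
depends only on the root system.

The dilations of the fibers of $X\to G/H$ commute with $G$. Hence the
$B$-eigenfunctions of weight $v$ are homogeneous along the fibers, of some
degree $\delta(v)$, and $\delta(\sigma)=0$ by Proposition \ref{luna} (iv).
Each $D$ has an equation $f_D$, which is a $B$-eigenfunction; let $d_D\ge0$
be its degree. Units have degree $0$, so that $\delta=\sum_Dd_D\kappa_D$. If
$D$ is $G$-stable, then it is not pulled back from $G/H$, and so $d_D\ge1$.

Choose $\dim X$ vector fields from the Lie algebra of $B$ which are
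generically independent. Their exterior product is invariant under
dilations. So its restriction to a general fiber is a non-zero homogeneous
polynomial of degree $\dim W$. It is divisible by $\prod f_D$, since the
vector fields are tangent to each $D$. Thus $\sum d_D\le\dim W$. Now the
equation $\delta(\sigma)=0$ and Proposition \ref{luna} (i) yield
$$
\sum_{D\text{ $G$-stable}}d_D\,|\kappa_D(\sigma)|
=\sum_{D\text{ color}}d_D\,\kappa_D(\sigma)\le c\dim W,
$$
which proves the lemma.
\end{proof}

\section{Coordinates on the momentum polytope}

Throughout Section 2, $(M,\omega)$ is a compact multiplicity free
$K$-manifold of dimension $2n>0$.

\subsection{The universal torus bundle}

Since $M$ is simply connected, $H^2(M;\bZ)$ is the character group of a
compact torus $S$. Let $E\to M$ be the principal $S$-bundle whose associated
line bundles $\cL_h$, $h\in\cX(S)$, satisfy $c_1(\cL_h)=h$. The Serre
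spectral sequence gives $H^1(E;\bZ)=H^2(E;\bZ)=0$.

As $H^3(BK;\bZ)=0$ and $H^1(M;\bZ)=0$, the map $H^2_K(M;\bZ)\to H^2(M;\bZ)$
is surjective. Equivariant line bundles are classified by $H^2_K(M;\bZ)$,
see \cite[Appendix C]{GGK}. So we may lift the action of $K$ to $E$, and we
obtain an action of
$$
\hK:=K\times S .
$$
For any closed connected subgroup $F$ of $\hK$, we then have
\begin{equation}\label{H2}
H^2_F(E;\bZ)=\cX(F).
\end{equation}

Choose an invariant connection $\theta$ on $E$. For $h\in H^2(M;\bR)$, let
$\omega_h$ be the corresponding Chern form; it is invariant, has class $h$,
and depends linearly on $h$. The form attached to the class of $\omega$
differs from $\omega$ by the differential of an invariant one-form. After
changing $\theta$, we may assume that it equals $\omega$. Let $\cU$ be an
open convex cone containing the class $\omega$, so small that $\omega_h$ is
symplectic for all $h\in\cU$.

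By minimal coupling, the one-form $\langle h,\theta\rangle$ defines an exact
symplectic structure on
$$
\hM:=E\times\cU,
$$
with $\hK$-momentum map
$\widehat\mu(e,h)(\xi)=\langle h,\theta_e(\xi_E)\rangle$. The $S$-component
of $\widehat\mu$ is $h$, and the reduction at $h$ is $(M,\omega_h)$. If $h$
is integral, then $\cL_h$ is an equivariant prequantum bundle for this
reduction.

By the criterion (\ref{mf}), each $(M,\omega_h)$ is multiplicity free, and
so is $\hM$. The fibers of $\widehat\psi$ are $\hK$-orbits, and
$\widehat\psi$ is proper onto its image $\hP$. So Theorem \ref{local}
applies to $\hM$. Put $\hLa:=\Lambda(\hM)\subseteq\cX(T)\oplus\cX(S)$, and
denote the two projections, as well as their real extensions, by
$$
\lambda:\hLa\to\cX(T),\qquad x:\hLa\to H^2(M;\bZ).
$$
Since $S$ acts freely, $x$ is surjective. We put
$$
\Lambda:=\ker x,\qquad P:=\hP\cap x^{-1}(\omega).
$$
Then $\lambda$ identifies $P$ with the momentum polytope of $(M,\omega)$.

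For $a\in\hP$, choose a point of $\widehat\mu^{-1}(a)$, with stabilizer
$H_a\subseteq\hL_a=L_a\times S$, and let $\hX_a$ be the local model.
Reduction by the free action of $S$ preserves stabilizers and symplectic
slices. Hence, for $a\in P$, the variety $\hX_a$ is a principal
$S^\bC$-bundle over the local model $X_a$ of $M$. In particular, $\lambda$
identifies $\Lambda$ with $\Lambda(X_a)=\Lambda(M)$.

Let $J_a$ be the family of linear forms $\kappa_D$ on $\hLa$, where $D$ runs
over the Borel-stable prime divisors of $\hX_a$. By normality, $C(\hX_a)$ is
defined by the inequalities $\kappa\ge0$, $\kappa\in J_a$.

\begin{lemma}\label{factorial}
Let $a\in\hP$.

\smallskip\noindent
(i) The restriction map $\cX(\hL_a)\to\cX(H_a)$ is surjective. Its kernel
consists of the $v\in\hLa$ such that $\kappa(v)=0$ for all $\kappa\in J_a$.

\smallskip\noindent
(ii) $\hX_a$ is factorial, and $J_a$ is part of a basis of $\Hom(\hLa,\bZ)$.

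\smallskip\noindent
(iii) The point $a$ lies in $\hLa_\bR$, and all $\kappa\in J_a$ vanish at
$a$. Near $a$, the subset $\hP$ of $\hLa_\bR$ is defined by $\kappa\ge0$,
$\kappa\in J_a$.
\end{lemma}

\begin{proof}
(i) Let $M'$ be the product of $(M,\omega_{x(a)})$ with the opposite of the
coadjoint orbit of $\lambda(a)$. The zero level $M'_0$ of its momentum map
is a single orbit. By (\ref{H2}), our restriction map is identified with
$$
H^2_K(M';\bZ)\to H^2_K(M'_0;\bZ).
$$
By Kirwan \cite[Sections 4 and 5]{Ki}, $M'$ has a finite stratification by
invariant cooriented submanifolds of even codimension, which is
equivariantly perfect over $\bQ$, and whose open stratum has the same
equivariant cohomology as $M'_0$. When a stratum $Y$ of codimension $d$ is
added to an open union of strata $U$, we have the exact sequence
$$
H^2_K(U\cup Y;\bZ)\to H^2_K(U;\bZ)\to H^{3-d}_K(Y;\bZ).
$$
The second map vanishes rationally. Its target is torsion free, as
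$3-d\le1$. So it vanishes, and surjectivity follows by induction.

The characters of $\hL_a$ which are trivial on $H_a$ are the weights of the
units on $\hX_a$. These units are the Borel eigenfunctions without zeros or
poles. This gives the kernel.

(ii) The derived subgroup of $\hL_a$ is simply connected. So the Picard
group of $\hL_a^\bC/H_a^\bC$ is the cokernel of the map in (i), and hence
$\Pic\hX_a=0$. Thus every Borel-stable prime divisor is the divisor of a
Borel eigenfunction, that is, $\hLa\to\bZ^{J_a}$ is surjective.

(iii) The linear form $a$ is fixed by $\hL_a$. By the formula for
$\widehat\mu$, it vanishes on the Lie algebra of $H_a$. So it lies in the
real span of the kernel in (i). The last assertion now follows from
Theorem \ref{local}.
\end{proof}

\subsection{Global coordinates}

By Lemma \ref{factorial}, $J_a$ is the set of primitive inner normals to the
facets of $\hP$ at $a$. Hence
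\begin{equation}\label{nearby}
J_{a'}=\{\kappa\in J_a~\vert~\kappa(a')=0\}\quad\text{for $a'$ near $a$}.
\end{equation}
As $P$ is compact, the set $J:=\bigcup_{a\in P}J_a$ is finite. As $P$ is
convex, every $\kappa\in J$ is non-negative on $P$. By (\ref{nearby}), the
points $a\in P$ with $\kappa\in J_a$ form an open and closed subset of the
face $P\cap\ker\kappa$. Therefore
$$
J_a=\{\kappa\in J~\vert~\kappa(a)=0\}\quad\text{for all }a\in P .
$$

Let $I$ be the set of simple roots $\alpha$ such that $\alpha^\vee>0$ on
$P$. If $\alpha$ is a simple root outside $I$, then it is a simple root of
$L_a$ for some $a\in P$. Proposition \ref{luna} (ii), applied to $\hX_a$,
gives an identity
\begin{equation}\label{coroot}
\alpha^\vee=\sum_{\kappa\in J}m_{\alpha\kappa}\,\kappa\ \text{ on }\hLa,
\qquad m_{\alpha\kappa}\in\bN,\quad \sum_\kappa m_{\alpha\kappa}\le2 .
\end{equation}
The forms $\kappa$ which occur here vanish on the whole face
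$P\cap\ker\alpha^\vee$. So they belong to $J_a$ for every point $a$ of that
face.

\begin{theorem}\label{coordinates}
The map
$$
\hLa\to\bZ^J\times\bZ^I,\qquad
v\mapsto\big((\kappa(v))_{\kappa\in J},(\alpha^\vee(v))_{\alpha\in I}\big)
$$
is an isomorphism.
\end{theorem}

\begin{proof}
Identify $E$ with $E\times\{\omega\}$, so that $P=E/\hK$. Let $\cH^i$ be the
sheaf on $P$ associated with
$U\mapsto H^i_{\hK}(\widehat\psi^{-1}(U);\bZ)$. Its stalk at $a$ is
$H^i(BH_a;\bZ)$. Thus $\cH^0=\bZ$, $\cH^1=0$ and $\cH^2_a=\cX(H_a)$. Since
$P$ is contractible, the Leray spectral sequence and (\ref{H2}) show that
restriction of characters is an isomorphism
\begin{equation}\label{leray}
\cX(\hK)\simeq\Gamma(P,\cH^2).
\end{equation}

Let $v$ be in the kernel of our map. By (\ref{coroot}), all simple coroots
vanish on $v$, so that $v\in\cX(\hK)$. By Lemma \ref{factorial} (i), $v$ is
trivial on $H_a$ for every $a\in P$. So $v=0$ by (\ref{leray}).

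Next let $(c_\kappa,c_\alpha)\in\bZ^J\times\bZ^I$. As $K_s$ is simply
connected, there is a character $\chi$ of $T\times S$ such that
$\alpha^\vee(\chi)=c_\alpha$ for $\alpha\in I$, and
$\alpha^\vee(\chi)=\sum m_{\alpha\kappa}c_\kappa$ for the other simple
roots. For each $a\in P$, use Lemma \ref{factorial} (ii) to choose
$v_a\in\hLa$ with $\kappa(v_a)=c_\kappa$ for all $\kappa\in J_a$. By
(\ref{coroot}), $\chi-v_a$ is a character of $\hL_a$.

By the cross-section theorem, the preimage in $E$ of a small neighborhood of
$a$ maps equivariantly to $\hK/\hL_a$. So $\chi-v_a$ defines an equivariant
line bundle there, and hence a section of $\cH^2$ near $a$. Its germ at $a'$
is the restriction of $\chi-v_a$ to $H_{a'}$. Since $J_{a'}\subseteq J_a$,
this is also the restriction of $\chi-v_{a'}$, by Lemma \ref{factorial} (i).
Thus the local sections glue, and by (\ref{leray}) they come from a
character $\chi_0$ of $\hK$.

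For every $a\in P$, the character $\chi-\chi_0-v_a$ is trivial on $H_a$. So
it lies in $\hLa$ and is killed by $J_a$. Therefore $\chi-\chi_0$ lies in
$\hLa$ and has the prescribed image.
\end{proof}

From now on we identify $\hLa$ with $\bZ^N$ by this isomorphism, and we
write $v_1,\dots,v_N$ for the coordinates. Each simple coroot restricts to
\begin{equation}\label{forms}
0,\qquad v_j,\qquad 2v_j\qquad\text{or}\qquad v_i+v_j\quad(i\ne j).
\end{equation}
Put $O:=\bR^N_{\ge0}$, and let $x_1,\dots,x_N\in H^2(M;\bZ)$ be the images
of the basis vectors under $x$.

The sets $\hP$ and $O$ coincide near $P$. So $P$ is open and closed in the
convex set $O\cap x^{-1}(\omega)$, and hence equals it. In particular this
set is compact, so that $x$ is proper on $O$. After shrinking $\cU$, we get
\begin{equation}\label{orthant}
\hP=O\cap x^{-1}(\cU).
\end{equation}
As $\omega$ is interior to $x(O)$, the polytope $P$ contains a point with
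positive coordinates.

For a positive root $\beta$, put
$$
\ell_\beta(v):=\langle\lambda(v),\beta^\vee\rangle/
\langle\rho,\beta^\vee\rangle .
$$
We only retain the roots $\beta$ with $\ell_\beta\ne0$ on $\bR^N$. Each
$\ell_\beta$ is a convex combination of simple coroots. So by (\ref{forms}),
its coefficients are non-negative and their sum is at most $2$.

\begin{proposition}\label{RR}
For every $h\in\cU\cap H^2(M;\bZ)$,
\begin{equation}\label{count}
\int_Me^h\Td(M)=\sum_{v\in\bN^N,\ x(v)=h}\ \prod_\beta\big(1+\ell_\beta(v)\big).
\end{equation}
\end{proposition}

\begin{proof}
The forms $\omega_h$ all have the same Todd class. Apply Theorem \ref{QR} to
$(M,\omega_h)$ and $\cL_h$. The weights which occur correspond to the points
$a\in\hP\cap\cX(T\times S)$ such that $x(a)=h$ and the character $a$ of
$\hL_a$ is trivial on $H_a$. By Lemma \ref{factorial} (i) and (iii), the
last condition is equivalent to $a\in\hLa$. We conclude by (\ref{orthant})
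and Weyl's dimension formula.
\end{proof}

\subsection{Faces}

A coordinate need not define a facet of $P$. The next lemma provides the
facets that will be needed in the proof of the index theorem.

\begin{lemma}\label{faces}
(i) If $v_j$ occurs in no simple coroot, then $P$ has a point at which $v_j$
is the only vanishing coordinate. All $\ell_\beta$ are positive there.

\smallskip\noindent
(ii) Let $\alpha$ be a simple root with $\alpha^\vee=v_i+v_j$, $i\ne j$.
Then one of the following holds.

\smallskip
(a) $P$ has a point at which exactly one coordinate vanishes, this
coordinate is $v_i$ or $v_j$, and all $\ell_\beta$ are positive.

\smallskip
(b) $v_i=v_j$ on $x^{-1}(\omega)$, their zero set in $P$ is a facet, and
$\ell_\alpha$ is the only $\ell_\beta$ which vanishes identically on that
facet.
\end{lemma}

\begin{proof}
(i) The form $v_j$ belongs to $J$. Let $a$ be a relative interior point of
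the face $P\cap\{v_j=0\}$. The Borel-stable prime divisors of $X_a$
correspond to those of $\hX_a$. By Proposition \ref{luna} (ii), the divisor
$D\subset X_a$ which corresponds to $v_j$ is moved by no simple root, and
hence is $L_a^\bC$-stable. The highest weights of $\bC[D]$ are the elements
of
$$
\Gamma:=\{u\in\Lambda~\vert~u_j=0,\ \kappa(u)\ge0\text{ for all }\kappa\in J_a\}.
$$
If $u\in\Gamma$, then $a+\varepsilon u$ lies in our face for small
$\varepsilon>0$. By the choice of $a$, so does $a-\varepsilon u$. Hence all
$\kappa\in J_a$ vanish on $\Gamma$, and $\Gamma$ consists of characters of
$L_a$.

So the derived subgroup of $L_a^\bC$ fixes $D$ pointwise. Being semisimple,
it acts trivially on the tangent space of $X_a$ at a smooth point of $D$,
and hence on $X_a$. Thus $X_a$ is a smooth affine toric variety, and
$\Lambda\to\bZ^{J_a}$ is surjective. Since $J_a$ vanishes on $\Gamma$, this
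forces $J_a=\{v_j\}$. Finally, each $\ell_\beta$ is a non-zero non-negative
combination of the other coordinates, so it is positive at $a$.

(ii) Choose $a\in P$ with $\alpha^\vee(a)=0$. By Proposition \ref{luna}
(iii), $\alpha$ belongs to $\hLa$, and clearly $x(\alpha)=0$. Its $i$-th and
$j$-th coordinates are $1$, and the other forms in $J_a$ are non-positive on
it. Let $v\in P$ be close to $a$, with positive coordinates, and put
$$
v':=v-\min(v_i,v_j)\,\alpha .
$$
Then $v'\in P$, and all its coordinates other than the $i$-th and $j$-th are
positive. For a simple root $\gamma\ne\alpha$, we have
$\gamma^\vee(v')\ge\gamma^\vee(v)$; this is positive unless $\gamma^\vee$
vanishes on $\hLa$.

If $v_i\ne v_j$ for some such $v$, then $\alpha^\vee(v')>0$, and $v'$
satisfies (a). Otherwise $v_i=v_j$ on $x^{-1}(\omega)$, and $v'$ is a
relative interior point of a facet. Suppose that $\ell_\beta(v')=0$. Then
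the support of $\beta$ consists of $\alpha$ and of simple roots whose
coroots vanish on $\hLa$. The latter are orthogonal to $\alpha$, since
$\alpha\in\hLa$. As the support of a root is connected, $\beta=\alpha$.
\end{proof}

\subsection{Examples}

\noindent
1) \emph{Toric manifolds.} Here there are no roots, the $v_j$ are the affine
distances to the facets, and the $x_j$ are the classes of the invariant
divisors.

\medskip\noindent
2) \emph{The projective plane.} Let $\SU(2)$ act on $\bC\bP^2$ through
$\SO(3)$. Then $N=2$ and $\alpha^\vee=2v_1$. The class $x_1$ is that of a
line, and $x_2=2x_1$ is that of the invariant conic. Note that
$x_1^2+x_2^2=5$, whereas $p_1=3$.

\medskip\noindent
3) \emph{A product of spheres.} Let $\SU(2)$ act diagonally on
$S^2\times S^2$. Write $\omega=sA+tB$, where $A,B$ are the standard
generators of $H^2$ and $s\ge t>0$. The momentum polytope is $[s-t,s+t]$.
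If $s=t$, then $\alpha^\vee=v_1+v_2$ and $(x_1,x_2,x_3)=(A,B,A+B)$; this is
case (b) of Lemma \ref{faces}. If $s>t$, then $\alpha\in I$,
$\alpha^\vee=v_1$ and $(x_1,x_2,x_3)=(A,B-A,A+B)$. So the classes $x_j$ need
not be effective for a given invariant complex structure.

\section{Inequalities}

\subsection{Characteristic numbers}

The argument of this section uses only the shape of (\ref{count}). It will
also be applied to algebraic varieties, so we isolate the hypotheses. Let
$(M,\omega)$ be a compact symplectic manifold of dimension $2n\ge4$, such
that $H^2(M;\bZ)$ is free of rank $b$.

\begin{definition}
A \emph{presentation} of $(M,\omega)$ consists of a surjective homomorphism
$x:\bZ^N\to H^2(M;\bZ)$ and a finite family of non-zero linear forms
$\ell_\beta$ on $\bR^N$, satisfying the following conditions:

\smallskip\noindent
(i) $x$ is proper on $O=\bR^N_{\ge0}$.

\smallskip\noindent
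(ii) The coefficients of each $\ell_\beta$ are non-negative, and their sum
$s_\beta$ is at most $2$.

\smallskip\noindent
(iii) Formula (\ref{count}) holds for all integral classes $h$ in some open
cone $\cU$ containing $\omega$.
\end{definition}

Given a presentation, we denote by $x_j$ the images of the basis vectors and
by $m$ the number of forms $\ell_\beta$. We put
$$
\pi:=\prod_\beta\ell_\beta,\qquad y:=c_1-\sum_jx_j .
$$
Lebesgue measures are normalized by the lattices $\bZ^N$, $\ker x$ and
$H^2(M;\bZ)$.

\begin{proposition}\label{chern}
(i) $N+m=b+n$, and for all $h$ near $\omega$,
$$
\frac{h^n}{n!}=\int_{O\cap x^{-1}(h)}\pi .
$$

\noindent
(ii) $x_j\omega^{n-1}\ge0$ for all $j$, and $y\,\omega^{n-1}\ge0$.

\smallskip\noindent
(iii) $\sum_jx_j^2\,\omega^{n-2}\ge(p_1-3y^2)\,\omega^{n-2}$.
\end{proposition}

\begin{proof}
Put $f(h):=h^n/n!$ and $p(h):=p_1h^{n-2}/(n-2)!$. We may assume that $f>0$
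on $\cU$. For $z\in H^2(M;\bR)$, let $\partial_z$ be the derivative in the
direction $z$. Since $\Td=e^{c_1/2}(1-p_1/24+\cdots)$, the three highest
homogeneous parts of the left side of (\ref{count}) are
$$
f,\qquad \tfrac12\partial_{c_1}f,\qquad
\tfrac18\partial_{c_1}^2f-\tfrac1{24}p .
$$
Those of the polynomial $\prod(1+\ell_\beta)$ are
$$
\pi,\qquad \pi_1:=\sum_\beta\frac{\pi}{\ell_\beta},\qquad
\pi_2:=\sum_{\beta<\gamma}\frac{\pi}{\ell_\beta\ell_\gamma}.
$$

Let $\one$ be the indicator function of $O$, regarded as a distribution. Let
$\partial_j=\partial/\partial v_j$ and $\partial=\sum\partial_j$. Note that
$\partial_j\one$ is the Lebesgue measure on the facet $v_j=0$ of $O$. By the
Euler--Maclaurin formula in each variable, for a test function $F$ on
$\bR^N$ and $t\to\infty$, we have
$$
t^{-N}\sum_{v\in\bN^N}F(v/t)=\Big\langle\one+\frac{\partial\one}{2t}
+\frac1{t^2}\Big(\frac{\partial^2\one}8
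-\frac{\sum_j\partial_j^2\one}{24}\Big),F\Big\rangle+o(t^{-2}).
$$

Let $\varphi$ be a test function on $\cU$. Multiply (\ref{count}) by
$\varphi(h/t)$ and sum over $h$. On the left, the sum may be replaced with
an integral, up to a rapidly decreasing error. On the right, the above
expansion applies, since $\varphi\circ x$ has compact support on $O$. If
$\varphi$ is non-negative and non-zero, then the left side has order
$t^{b+n}$. So $\varphi\circ x$ is not identically zero on $O$, and the right
side has order $t^{N+m}$. Thus $N+m=b+n$. Comparing the three leading
coefficients, we obtain identities of distributions on $\cU$:
\begin{align}
f&=x_*(\pi\one),\label{e0}\\
\partial_{c_1}f&=x_*(2\pi_1\one+\pi\,\partial\one),\label{e1}\\
\partial_{c_1}^2f-\tfrac13p&=x_*\Big(8\pi_2\one+4\pi_1\partial\one
+\pi\,\partial^2\one-\tfrac13\pi\sum_j\partial_j^2\one\Big).\label{e2}
\end{align}
The first one gives (i), because the integral over $O\cap x^{-1}(h)$ is
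continuous for $h$ in the interior of $x(O)$.

We have $\partial_{x_j}x_*=x_*\partial_j$. So
$\partial_{x_j}f=x_*((\partial_j\pi)\one+\pi\,\partial_j\one)$, which is
non-negative since $\pi$ has non-negative coefficients. Summing over $j$ and
subtracting from (\ref{e1}), we get
$$
\partial_yf=x_*(g\one),\qquad
g:=2\pi_1-\partial\pi=\sum_\beta(2-s_\beta)\frac{\pi}{\ell_\beta}.
$$
As $g\ge0$ on $O$, this proves (ii).

Since $c_1=y+\sum x_j$, it also follows that
\begin{align*}
\partial_{c_1}^2f-\partial_y^2f
&=x_*\big(\partial^2(\pi\one)+2\,\partial(g\one)\big)\\
&=x_*\big((4\,\partial\pi_1-\partial^2\pi)\one+4\pi_1\partial\one
+\pi\,\partial^2\one\big).
\end{align*}
Subtracting this from (\ref{e2}) yields
$$
\partial_y^2f-\tfrac13p
=x_*\Big(r\one-\tfrac13\pi\sum_j\partial_j^2\one\Big),
$$
where
$$
r:=8\pi_2-4\,\partial\pi_1+\partial^2\pi
=2\sum_{\beta<\gamma}(2-s_\beta)(2-s_\gamma)
\frac{\pi}{\ell_\beta\ell_\gamma}.
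$$
Together with (\ref{e0}), this gives
$$
\sum_j\partial_{x_j}^2f+3\,\partial_y^2f-p
=x_*\Big(3r\one+\sum_j(\partial_j^2\pi)\one
+2\sum_j(\partial_j\pi)\,\partial_j\one\Big).
$$
The right side is a non-negative measure, and the left side is a polynomial.
Evaluating the latter at $\omega$ proves (iii).
\end{proof}

\subsection{The index theorem}

We use the following theorem of Minkowski and Bol \cite{Bo}; see
\cite[Section 7.6]{Sch}, and \cite{SvH} for a more general result.

\begin{theorem}\label{bol}
Let $Q,Q'$ be polytopes in $\bR^n$ with non-empty interior, and let $V_k$ be
the mixed volume of $n-k$ copies of $Q$ and $k$ copies of $Q'$. Then
$V_1^2\ge V_0V_2$. If equality holds, then there are $c>0$ and $u\in\bR^n$
such that $Q$ and $cQ'+u$ have the same supporting hyperplane in every
direction which is an outer normal to a face of $Q$ of codimension at most
$2$.
\end{theorem}

To apply it, we turn the density $\pi$ into a volume by adding variables.
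Okounkov \cite{Ok} does this with Gelfand--Tsetlin polytopes; for our
purpose, boxes suffice.

\begin{proposition}\label{index}
Let $(M,\omega)$ be a compact multiplicity free manifold of dimension
$2n\ge4$. If $z\in H^2(M;\bR)$ is non-zero and $z\,\omega^{n-1}=0$, then
$z^2\omega^{n-2}<0$.
\end{proposition}

\begin{proof}
We use the presentation of Section 2. Choose $w\in\bR^N$ with $x(w)=z$. The
affine space $x^{-1}(\omega)\times\bR^m$ has dimension $n$. For small
$t\ge0$, let $Q_t$ be the polytope in this space which consists of the pairs
$(v,\tau)$ such that
\begin{equation}\label{Qt}
v_j+tw_j\ge0,\qquad 0\le\tau_\beta\le\ell_\beta(v+tw)
\end{equation}
for all $j$ and $\beta$. By Proposition \ref{chern} (i), its volume is
$(\omega+tz)^n/n!$.

The $Q_t$ are parallel slices of a polyhedron. Choose a small
$\varepsilon>0$ such that this polyhedron has no vertex with
$0<t\le\varepsilon$. Then
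$$
Q_{s\varepsilon}=(1-s)Q_0+sQ_\varepsilon\qquad(0\le s\le1).
$$
So the mixed volumes of $Q_0$ and $Q_\varepsilon$ satisfy
$n!\,V_k=\omega^{n-k}(\omega+\varepsilon z)^k$. That is, $V_1=V_0$ and
$n!\,(V_2-V_0)=\varepsilon^2z^2\omega^{n-2}$. By Theorem \ref{bol},
$z^2\omega^{n-2}\le0$.

Assume that equality holds, and let $c$ and $u$ be as in Theorem \ref{bol}.
The mixed volume $V_1$ involves only the support numbers of $Q_\varepsilon$
at the facet normals of $Q_0$. So $cV_1=V_0$, whence $c=1$. Each equation
$\tau_\beta=0$ defines a facet of both polytopes, so that $u$ has no
$\tau$-component. Adding to $w$ a vector of $\Lambda_\bR$ translates $Q_t$.
So we may assume that $u=0$. We will show that $w=0$, a contradiction.

Suppose that exactly one of the inequalities (\ref{Qt}) is an equality at
some point of $Q_0$. Then it defines a facet of $Q_t$ for small $t$, and
hence a supporting hyperplane of $Q_\varepsilon$. Since $u=0$, this
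inequality is independent of $t$. Applying this remark over a point of $P$
with positive coordinates, we get $\ell_\beta(w)=0$ for all $\beta$. So all
simple coroots vanish on $w$.

Now fix $j$, and recall (\ref{forms}). If $v_j$ occurs in no simple coroot,
then $w_j=0$ by the remark and Lemma \ref{faces} (i). If $v_j$ or $2v_j$ is
a simple coroot, then $w_j=0$ as well. There remains the case where
$\alpha^\vee=v_i+v_j$, so that $w_i=-w_j$. In case (a) of Lemma \ref{faces},
the remark shows that one of $w_i,w_j$ vanishes, and so both do. In case
(b), the equation $v_j=0$ defines a face of $Q_0$ of codimension $2$. Hence
the minimum of $v_j$ on $Q_\varepsilon$ is $0$. But $v_i=v_j$ on
$x^{-1}(\omega)$, so that (\ref{Qt}) gives $v_j\ge\varepsilon|w_j|$ on
$Q_\varepsilon$. Thus $w_j=0$.
\end{proof}

\subsection{The bound}

Whenever the conclusion of Proposition \ref{index} holds, the formula
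$$
\|z\|^2:=2\,\frac{(z\,\omega^{n-1})^2}{\omega^n}-z^2\omega^{n-2}
$$
defines a Euclidean norm on $H^2(M;\bR)$, the \emph{Hodge norm}. This
applies to multiplicity free manifolds, and also to K\"ahler manifolds by
the classical Hodge index theorem.

\begin{corollary}\label{key}
Let $(M,\omega)$ be multiplicity free or K\"ahler, with a presentation. Then
$c_1\omega^{n-1}\ge0$ and
$$
\sum_{j=1}^N\|x_j\|^2\le
3\,\frac{(c_1\omega^{n-1})^2}{\omega^n}-p_1\omega^{n-2}.
$$
\end{corollary}

\begin{proof}
The numbers $a_j:=x_j\omega^{n-1}$ and $a_0:=y\,\omega^{n-1}$ are
non-negative, with sum $c_1\omega^{n-1}$. The index theorem gives
$y^2\omega^{n-2}\le a_0^2/\omega^n$. By Proposition \ref{chern} (iii),
$$
\sum_j\|x_j\|^2\le
\frac{2\sum_{j\ge1}a_j^2+3a_0^2}{\omega^n}-p_1\omega^{n-2},
$$
and the numerator is at most $3(a_0+\dots+a_N)^2$.
\end{proof}

\section{Finiteness}

We fix an integer $n\ge2$, a lattice $H$, a vector $h_0\in H_\bR$, a
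quadratic form $q$ on $H_\bR$, and a real number $C$. We say that a compact
symplectic $2n$-manifold $(M,\omega)$ is \emph{of type} $(H,h_0,q,C)$ if
$$
c_1\omega^{n-1}\le C,\qquad p_1\omega^{n-2}\ge-C,
$$
and there is an isomorphism $H^2(M;\bZ)\simeq H$ which takes $\omega$ to
$h_0$ and the form $z\mapsto z^2\omega^{n-2}$ to $q$. These data determine
$\omega^n=q(h_0)$ and the Hodge norm.

\subsection{Hamiltonian actions}

A \emph{multiplicity free subgroup} of $\Ham(M,\omega)$ is the image of a
compact connected Lie group under a multiplicity free action.

\begin{theorem}\label{main}
There are finitely many compact symplectic manifolds $(M_i,\omega_i)$, with
multiplicity free subgroups $K_i\subseteq\Ham(M_i,\omega_i)$, having the
following property. Let $(M,\omega)$ be of type $(H,h_0,q,C)$, and let $K'$
be a multiplicity free subgroup of $\Ham(M,\omega)$. Then, for some $i$,
there is a symplectomorphism $M\to M_i$ which conjugates $K'$ to a subgroup
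of $K_i$ containing $[K_i,K_i]$ and having the same orbits as $K_i$.
\end{theorem}

\begin{proof}
Let $K=K_s\times Z$ be a finite cover of $K'$. We identify $H^2(M;\bZ)$ with
$H$, use the notation of Section 2, and write
$\lambda=(\lambda_s,\lambda_Z)$ according to $T=T_s\times Z$.

Since $K'$ preserves a Riemannian metric, $\dim K\le n(2n+1)$. So there are
finitely many possibilities for $K_s$. By Proposition \ref{chern} (i),
$N\le n+\rk H$. By (\ref{forms}), there are finitely many possibilities for
$\lambda_s:\bZ^N\to\cX(T_s)$. By Corollary \ref{key}, the $x_j$ lie in a
fixed ball of the lattice $H$. So there are finitely many possibilities for
$x$, and hence for $\Lambda=\ker x$ and $P=O\cap x^{-1}(h_0)$.

Let $a$ be a vertex of $P$, and $\sigma$ a spherical root of $\hX_a$. As
$\sigma$ is a rational combination of roots, $x(\sigma)=0$ and
$\lambda_Z(\sigma)=0$. By Lemmas \ref{rootbound} and \ref{factorial} (ii),
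the numbers $\kappa(\sigma)$, $\kappa\in J_a$, are bounded in terms of $n$.
They determine $\sigma\in\Lambda$, because $a$ is a vertex. Let $R$ be the
smallest direct summand of $\Lambda$ containing all these $\sigma$, for all
vertices. We have shown that the data
\begin{equation}\label{data}
(K_s,\ N,\ \lambda_s,\ x,\ R)
\end{equation}
range over a finite set.

We now build a Hamiltonian manifold from (\ref{data}) alone. Let
$\widetilde Z$ be the compact torus with character group $\Lambda/R$, and
put $\widetilde K:=K_s\times\widetilde Z$. Let $v^0$ be the barycenter of
$P$, denote reduction modulo $R_\bR$ by a bar, and put
$$
\widetilde\Lambda:=\{(\lambda_s(v),\overline v)~\vert~v\in\Lambda\},\qquad
\widetilde P:=\{(\lambda_s(v),\overline{v-v^0})~\vert~v\in P\}.
$$
As $\lambda_Z$ vanishes on $R$, it defines a homomorphism
$Z\to\widetilde Z$, and hence a homomorphism $K\to\widetilde K$. The dual
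map takes $\widetilde\Lambda$ onto $\Lambda(M)$, and $\widetilde P$ onto a
central translate of the momentum polytope of $M$. Both maps are bijective,
since $\lambda$ is injective on $\Lambda$.

Let $a$ be a vertex of $P$. By Proposition \ref{luna} (iv), the torus
$\Hom(\hLa/R,\bC^*)$ acts on $\hX_a$ by equivariant automorphisms. This
induces an action of $\widetilde Z^\bC$ on $X_a=\hX_a/S^\bC$, through which
$Z^\bC$ acts. So $X_a$ is a smooth affine spherical variety for the
complexification of $(L_a\cap K_s)\times\widetilde Z$. Its weight lattice is
$\widetilde\Lambda$, and its cone is the tangent cone of $\widetilde P$ at
the corresponding vertex. By Theorem \ref{knop}, there is a unique compact
multiplicity free $\widetilde K$-manifold $\widetilde M$ with invariants
$(\widetilde P,\widetilde\Lambda)$.

Regard $\widetilde M$ as a $K$-manifold. This does not change its principal
cross-section, on which $T$ acts through the torus with character group
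$\widetilde\Lambda$. Moreover, $T$ maps onto that torus, since
$\widetilde\Lambda\to\cX(T)$ is injective. So $\widetilde M$ is multiplicity
free for $K$, with weight lattice $\Lambda(M)$. After a translation of the
momentum map, it has the same momentum polytope as $M$. By Theorem
\ref{knop} again, $M$ and $\widetilde M$ are $K$-equivariantly
symplectomorphic. The groups $K$ and $\widetilde K$ have the same orbits,
because $\widetilde P$ maps bijectively to the momentum polytope for $K$.
They also have the same commutator subgroup $K_s$. So the manifolds
$\widetilde M$, with the images of the groups $\widetilde K$, form the
desired list.
\end{proof}

\begin{corollary}\label{conjugacy}
Let $(M,\omega)$ be a compact symplectic manifold. There are multiplicity
free subgroups $K_1,\dots,K_r$ of $\Ham(M,\omega)$, $r\ge0$, such that every
multiplicity free subgroup is conjugate in $\Symp(M,\omega)$ to a subgroup
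of some $K_i$ which contains $[K_i,K_i]$ and has the same orbits as $K_i$.

In particular, the maximal multiplicity free subgroups form finitely many
conjugacy classes, and so do the semisimple ones.
\end{corollary}

\begin{proof}
We may assume that $M$ has a multiplicity free action, so that it is simply
connected. If $\dim M\ge4$, apply Theorem \ref{main} to the type of $M$, and
identify with $M$ those $M_i$ which are symplectomorphic to it. If
$\dim M=2$, then $M$ is a sphere, and the only actions are the standard ones
of $\U(1)$ and $\SO(3)$.
\end{proof}

If $K'$ is a torus, then so is $K_i$ in Theorem \ref{main}. Both act
effectively with the same orbits, so they are equal. Since
$p_1=c_1^2-2c_2$, we recover the theorem of Borisov and McDuff.

\subsection{Spherical varieties}

A multiplicity free manifold may carry several non-isomorphic invariant
complex structures. So the next result is not a formal consequence of
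Theorem \ref{main}, but it follows from the same inequality. We use a
theorem of Alexeev and Brion \cite{AB} (Corollary 1.3.6 in the preprint
version): for a fixed connected reductive group, only finitely many
polarized spherical varieties have their moment polytope in a given bounded
set.

\begin{theorem}\label{varieties}
Up to isomorphism, only finitely many smooth complex projective varieties
are spherical under some connected reductive group and carry a K\"ahler form
of type $(H,h_0,q,C)$.

In particular, only finitely many smooth projective spherical varieties
carry a K\"ahler form symplectomorphic to a given symplectic manifold.
\end{theorem}

\begin{proof}
Let $(X,\omega)$ be such a variety. We may assume that the group is
$G_s\times Z$, where $G_s$ is semisimple and simply connected and acts with
finite kernel, and $Z$ is a complex torus. As before, there are finitely
many possibilities for $G_s$.

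Let $D_1,\dots,D_N$ be the $B$-stable prime divisors. They give an exact
sequence
$$
0\to\Lambda(X)\xrightarrow{(\kappa_{D_j})}\bZ^N\xrightarrow{\ x\ }
\Pic X=H^2(X;\bZ)\to0,
$$
see \cite{Br-II}. Let $\lambda_s(v)$ be the weight, for $G_s$, of the
canonical rational section of the line bundle associated with
$\sum v_jD_j$. The forms $\alpha^\vee\circ\lambda_s$ are as in
(\ref{forms}), by \cite[Section 30]{Ti}. The $B$-eigenlines of sections of a
line bundle $h$ correspond to the $v\in\bN^N$ with $x(v)=h$, and ample line
bundles on $X$ have no higher cohomology \cite[Section 31]{Ti}. So
(\ref{count}) holds on the ample cone. Also, $x_j\omega^{n-1}>0$ for all
$j$, so that $x$ is proper on $O$. We thus have a presentation of
$(X,\omega)$. By Proposition \ref{chern} and Corollary \ref{key}, there are
finitely many possibilities for $(N,\lambda_s,x)$.

Let $\sigma$ be a spherical root of $X$. By Proposition \ref{luna}, the
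numbers $\kappa_{D_j}(\sigma)$ are bounded for colors, and non-positive for
the other divisors. The relation
$\sum_j\kappa_{D_j}(\sigma)\,x_j\omega^{n-1}=0$ then bounds them all. So
there are finitely many possibilities for the subgroup $R$ of Proposition
\ref{luna} (iv). The group $Z$ acts through the torus
$\Hom(\Lambda(X)/R,\bC^*)$, and we replace it with this torus.

A line bundle is globally generated if and only if, for each closed orbit
$Y$, it has a $B$-eigensection which does not vanish identically on $Y$.
Hence the ample cone is the interior of an intersection of cones spanned by
subsets of $\{x_1,\dots,x_N\}$. So there are finitely many possibilities for
this cone, too.

Now fix all these data, and choose $v^0\in\bZ^N$ such that $x(v^0)$ lies in
the ample cone. For a suitable linearization, the moment polytope of the
line bundle $x(v^0)$ is
$$
\{(\lambda_s(v),\overline{v-v^0})~\vert~v\in O,\ x(v)=x(v^0)\}.
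$$
Both the group and this polytope depend only on our data. So the theorem of
Alexeev and Brion leaves finitely many varieties $X$. The last assertion
follows, the case of curves being trivial.
\end{proof}

\subsection{Examples}

The following examples explain the form of our statements.

\medskip\noindent
1) \emph{The center cannot be bounded.} The group $\SU(2)\times\SU(2)$ acts
on $\bC\bP^4=\bP(\bC^2\oplus\bC^2\oplus\bC)$. This action is multiplicity
free, since the polynomials on $\bC^2\oplus\bC^2$ form a multiplicity free
module. It remains multiplicity free when we adjoin a circle acting on the
three summands with weights $(1,k,0)$, where $k\ge1$. The commutator
subgroup has a unique fixed point, and the connected center acts on the
tangent space there with weights $(1,1,k,k)$. So the resulting subgroups of
$\Ham(\bC\bP^4)$ are pairwise non-conjugate. They all lie in
$\U(2)\times\U(2)$, and have the same orbits as this group.

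\medskip\noindent
2) \emph{The symplectic class must be fixed.} The even Hirzebruch surfaces
are spherical and pairwise non-isomorphic, and they all have the cohomology
ring and the Chern classes of $S^2\times S^2$. So neither Theorem \ref{main}
nor Theorem \ref{varieties} holds if one prescribes only these invariants;
compare \cite[Remark 1.3]{McD}.

\end{document}
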